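\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\SPP}{\mathrm{GapSPP}}
\newcommand{\NISZK}{\mathsf{NISZK}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}

\begin{document}

\title{The smoothing parameter of a lattice via Gaussian entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that approximating the smoothing parameter of a lattice within any constant factor above $e^{1/4}=1.284\ldots$ has a non-interactive statistical zero-knowledge proof, and hence lies in $\AM\cap\coAM$. The previously known factors were $O(\log n)$ without interaction and $2+o(1)$ with interaction. The underlying entropy inequality also shows that the $L^1$ and $L^\infty$ mixing times of Brownian motion on a flat torus agree up to an absolute constant.
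\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

A {\em lattice} $L\subset\BR^n$ is the set of integer combinations of a basis $b_1,\ldots,b_n$ of $\BR^n$. Its {\em dual} $L^*$ consists of the vectors whose inner product with every vector of $L$ is an integer. For $s>0$ let
$$
\Theta(s)=\sum_{w\in L^*}e^{-\pi s^2|w|^2}.
$$
This function decreases from $\infty$ to $1$. The {\em smoothing parameter} $\eta_\varepsilon(L)$ of Micciancio and Regev \cite{MR} is the number $s$ with $\Theta(s)=1+\varepsilon$. It is a basic quantity in the worst-case to average-case reductions of lattice cryptography.

An instance of the promise problem $\gamma$-$\SPP_\varepsilon$ is a rational basis of a lattice $L$. It is a YES instance if $\eta_\varepsilon(L)\leq1$ and a NO instance if $\eta_\varepsilon(L)>\gamma$. We write $\SZK$ for the class of promise problems with statistical zero-knowledge proofs, and $\NISZK$ for its non-interactive version. Our result rests on the following fact.

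\medskip\noindent
{\em In every dimension, the entropy of Gaussian vectors reduced modulo $L$ determines the smoothing parameter of $L$ up to the factor $e^{1/4}$.}

\medskip\noindent
Its precise form is Theorem \ref{thm.comp}. In subsection \ref{sub.pm} we deduce from it our main theorem.

\begin{theorem}
\label{thm.main}
Let $\varepsilon(n),\delta(n)\in(0,1]$ be rational, computable in time polynomial in $n$, and bounded below by an inverse polynomial in $n$. Let $\gamma=e^{1/4}(1+\delta)$. Then $\gamma$-$\SPP_\varepsilon$ belongs to $\NISZK$, and hence to $\SZK$ and to $\AM\cap\coAM$.
\end{theorem}

We first introduce the entropy in question and look at it in the simplest case.

\subsection{Motivating Example: a Gaussian modulo a lattice}
\label{sub.ex}
Let $\BT=\BR^n/L$ and let $\mu$ be the uniform probability measure on $\BT$. We identify functions on $\BT$ with $L$-periodic functions on $\BR^n$. Let $\rho_s(x)=e^{-\pi|x|^2/s^2}$, and let $\rho_s(A)=\sum_{x\in A}\rho_s(x)$ for a countable set $A$. Let $Z_s$ be a random vector with density $s^{-n}\rho_s$. By Poisson summation, the density of $Z_s\bmod L$ with respect to $\mu$ is
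\begin{equation}
\label{eq.f}
f_s(x)=\frac{\det L}{s^n}\,\rho_s(L+x)=\sum_{w\in L^*}e^{-\pi s^2|w|^2}e^{2\pi i\langle w,x\rangle}.
\end{equation}
It is smooth, positive and even. Moreover
\begin{equation}
\label{eq.norms}
f_s(0)=\Theta(s),\qquad \|f_s-1\|_\infty=\Theta(s)-1,\qquad \int f_s^2\,d\mu=\Theta(\sqrt2\,s).
\end{equation}
Logarithms are natural, and $\KL(P\|Q)=\int\log(dP/dQ)\,dP$ denotes relative entropy.

\begin{definition}
\label{def.K}
For a random vector $Y$ in $\BR^n$, let $D(Y)$ be the relative entropy of the law of $Y\bmod L$ with respect to $\mu$. The {\em entropy deficit} of $L$ is the function
$$
K(s)=D(Z_s)=\int f_s\log f_s\,d\mu.
$$
\end{definition}

We would like to bound $K(s)$ from both sides by values $\log\Theta(cs)$, with $c$ independent of $L$. The lattice $L=\BZ$ shows what can be expected. As $s\to\infty$ we have
$$
K(s)\sim e^{-2\pi s^2},\qquad \log\Theta(cs)\sim2e^{-\pi c^2s^2},
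$$
and as $s\to0$ we have
$$
K(s)=\log\frac1s-\frac12+o(1),\qquad \log\Theta(cs)=\log\frac1{cs}+o(1).
$$
Thus a general upper bound $K(s)\leq\log\Theta(cs)$ needs $c\leq\sqrt2$, and a general lower bound $K(s)\geq\log\Theta(cs)$ needs $c\geq\sqrt e=1.648\ldots$. The upper bound with $c=\sqrt2$ is Jensen's inequality. We prove the lower bound with $c=\sqrt2\,e^{1/4}=1.815\ldots$.

\subsection{Continuation of the Example: Brownian motion on a flat torus}
\label{sub.bm}
Let $B_t$ be standard Brownian motion in $\BR^n$ started at $0$. The density of $B_t\bmod L$ is $p_t=f_{\sqrt{2\pi t}}$, and $\partial_tp_t=\frac12\Delta p_t$. The {\em $L^r$ mixing time} of $\BT$ is
$$
\tau_r(\varepsilon)=\inf\{t>0:\ \|p_t-1\|_{L^r(\mu)}\leq\varepsilon\}.
$$
By (\ref{eq.norms}) we have $\tau_\infty(\varepsilon)=\eta_\varepsilon(L)^2/2\pi$.

A density may be close to $1$ in $L^1$, or have small relative entropy, and still have a very high peak on a very small set. This is the obstacle to bounding $K$ from below. It is also the obstacle in a question of Saloff-Coste (see \cite{DR}), who asked whether the $L^1$ and $L^\infty$ mixing times of flat tori are comparable. Dadush and Regev \cite{DR} related the question to the reverse Minkowski conjecture. The proof of that conjecture by Regev and Stephens-Davidowitz \cite{RS} gave a comparison up to a power of $\log n$. We remove the dependence on the dimension.

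\begin{theorem}
\label{thm.mix}
For every lattice and every $0<\varepsilon\leq1/2$,
$$
\tau_1(\varepsilon)\leq\tau_\infty(\varepsilon)\leq8\sqrt e\;\tau_1(\varepsilon).
$$
\end{theorem}

\subsection{The theorem of Goldreich, Sahai and Vadhan}
\label{sub.gsv}
For a Boolean circuit $C$, let $H(C)$ be the Shannon entropy of its output on a uniformly random input. An instance of {\em Entropy Approximation} is a circuit $C$ together with an integer $k$. It is a YES instance if $H(C)\geq(k+1)\log2$ and a NO instance if $H(C)\leq(k-1)\log2$.

\begin{theorem}[\cite{GSV}]
\label{thm.gsv}
A promise problem belongs to $\NISZK$ if and only if it has a polynomial time many-one reduction to Entropy Approximation.
\end{theorem}

We also use the inclusions $\NISZK\subseteq\SZK\subseteq\AM\cap\coAM$; see \cite{GSV,F,AH}.

\subsection{Main contribution}
\label{sub.mc}
The problem $\SPP$ was introduced by Chung, Dadush, Liu and Peikert \cite{CDLP}. They placed it in $\coAM$ for the factor $1+o(1)$. Using a Gaussian version of the protocol of Goldreich and Goldwasser \cite{GG}, they placed it in $\AM$ and in $\SZK$ for the factor $2+o(1)$.

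Gaussians modulo a lattice were used for non-interactive proofs by Peikert and Vaikuntanathan \cite{PV}. Alamati, Peikert and Stephens-Davidowitz \cite{APS} placed $\SPP_\varepsilon$ in $\NISZK$ for the factor $O(\log n\sqrt{\log(1/\varepsilon)})$, and the plan of reducing it to Entropy Approximation appears in their paper. Their $\log n$ comes from the reverse Minkowski theorem. It remained open whether a constant factor is possible without interaction, and whether the factor $2$ can be lowered even with interaction. Theorem \ref{thm.main} answers both questions. We do not decide what happens for constant factors between $1$ and $e^{1/4}$.

Our tools are standard. They are F\"ollmer's drift \cite{Fo}, in the form used by Lehec \cite{Le}, and the absorption of a displacement into a later drift, as in the coupling of Arnaudon, Thalmaier and Wang \cite{ATW}. Stopping F\"ollmer's process at an intermediate time, in order to obtain a mixture of approximate Gaussians, was used by Eldan, Lehec and Shenfeld \cite{ELS}. The new step is to cut an exact Gaussian out of this process in a randomly placed time window. Translation invariance of the torus makes everything before the window free of cost, and a suitable distribution of the window gives the constant $e^{1/4}$.

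\medskip
Section \ref{sec.circ} expresses $K$ through the entropy of a circuit. Section \ref{sec.comp} states the comparison of $K$ with $\Theta$ and derives Theorems \ref{thm.main} and \ref{thm.mix} from it. The comparison itself is proved in section \ref{sec.proof}.

\section{Representation of the entropy deficit by a circuit}
\label{sec.circ}

In this section $s=1/\sqrt2$. We prove the following statement after two preparations.

\begin{theorem}
\label{thm.circ}
Given a rational basis of $L$ and a rational $\alpha\in(0,1)$, one can construct in polynomial time a positive integer $M$ and a circuit $C$ such that
$$
\bigl|H(C)-\bigl(n\log M-K(s)\bigr)\bigr|\leq\alpha.
$$
\end{theorem}

\subsection{A gradient bound}
Let $R\geq\sum_i|b_i|$ be an integer of polynomial bit length. Every class modulo $L$ contains a vector of length at most $R$.

\begin{lemma}
\label{l.grad}
For all $x$ we have $|\nabla\log f_s(x)|\leq5(1+2R^2)$.
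\end{lemma}
\begin{proof}
We use the well-known bounds $\rho_s(x)\rho_s(L)\leq\rho_s(L+x)\leq\rho_s(L)$. The first follows by pairing each $v\in L$ with $-v$, and the second follows from (\ref{eq.f}).

We may assume $|x|\leq R$. Choose $z\in L+x$ with probability proportional to $\rho_s(z)$. Then $\nabla\log f_s(x)=-(2\pi/s^2)\E z$. For a unit vector $y$, Jensen's inequality and completing the square give
$$
e^{2\pi\langle\E z,y\rangle/s}\leq\E e^{2\pi\langle z,y\rangle/s}
=e^\pi\frac{\rho_s(L+x-sy)}{\rho_s(L+x)}\leq e^{\pi(1+R^2/s^2)}.
$$
Hence $|\nabla\log f_s(x)|\leq(\pi/s)(1+R^2/s^2)\leq5(1+2R^2)$.
\end{proof}

\subsection{Cells}
Let $b_1^*,\ldots,b_n^*$ be the dual basis and let $M$ be a power of $2$. The map
$$
\kappa(x)=\bigl(\lfloor M\langle b_i^*,x\rangle\rfloor\bmod M\bigr)_{i=1}^n
$$
is $L$-periodic. It divides $\BT$ into $M^n$ cells of equal measure, each the image of a parallelepiped of diameter at most $R/M$.

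\begin{observation}
\label{o.cell}
The Shannon entropy of $\kappa(Z_s)$ differs from $n\log M-K(s)$ by at most $5R(1+2R^2)/M$.
\end{observation}
\begin{proof}
Let $\bar f$ be obtained by averaging $f_s$ over each cell. The entropy of $\kappa(Z_s)$ equals
$$
n\log M-\int f_s\log\bar f\,d\mu=n\log M-K(s)+\int f_s\log(f_s/\bar f)\,d\mu.
$$
By Lemma \ref{l.grad} we have $|\log(f_s/\bar f)|\leq5R(1+2R^2)/M$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.circ}]
Choose $M$ of polynomial bit length so that the error in Observation \ref{o.cell} is at most $\alpha/2$.

Let $\ell$ be a positive integer. Numerical inversion of the normal distribution function gives a circuit, constructible in time polynomial in $n$ and $\ell$, whose rational output $Z'$ can be coupled with $Z_s$ so that $\Pr[|Z'-Z_s|>2^{-\ell}]\leq2^{-\ell}$. We let $C$ output $\kappa(Z')$.

The variable $\xi_i=M\langle b_i^*,Z_s\rangle$ has a unimodal density bounded by $\sqrt2/(M|b_i^*|)$. Hence the density of $\xi_i\bmod1$ is at most $1+\sqrt2/(M|b_i^*|)$. If $|Z'-Z_s|\leq2^{-\ell}$ and $\kappa(Z')\neq\kappa(Z_s)$, then some $\xi_i$ lies within $2^{-\ell}M|b_i^*|$ of an integer. Therefore
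$$
\beta:=\Pr[\kappa(Z')\neq\kappa(Z_s)]\leq2^{-\ell}+2^{1-\ell}\sum_{i=1}^n\bigl(M|b_i^*|+\sqrt2\bigr).
$$
By Fano's inequality, the entropies of $\kappa(Z')$ and $\kappa(Z_s)$ differ by at most
$$
\beta n\log M-\beta\log\beta-(1-\beta)\log(1-\beta).
$$
A polynomially large $\ell$ makes this at most $\alpha/2$.
\end{proof}

\section{The comparison theorem}
\label{sec.comp}

We now state the inequality announced in the Introduction. Its proof occupies section \ref{sec.proof}.

\begin{theorem}
\label{thm.comp}
For every lattice $L$ and every $s>0$,
$$
\log\Theta\bigl(\sqrt2\,e^{1/4}s\bigr)\leq K(s)\leq\log\Theta\bigl(\sqrt2\,s\bigr).
$$
\end{theorem}

With $\sigma=s^2/2\pi$, the first inequality reads
\begin{equation}
\label{eq.key}
\log p_{2\sqrt e\,\sigma}(0)\leq D(B_\sigma).
\end{equation}

\subsection{Back to Brownian motion}
\label{sub.back}
To obtain Theorem \ref{thm.mix} we must pass from the $L^1$ distance to entropy. We use the Gaussian logarithmic Sobolev inequality of Gross \cite{G}. For periodic functions it says that if $g$ is smooth and positive on $\BT$ and $\int gp_t\,d\mu=1$, then
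\begin{equation}
\label{eq.lsi}
\int(g\log g)\,p_t\,d\mu\leq\frac t2\int g\,|\nabla\log g|^2\,p_t\,d\mu.
\end{equation}
For $q,t>0$ let
$$
N(q,t)=\int p_t^q\,d\mu,\qquad F(q,t)=\frac{\log N(q,t)}{q-1}.
$$
Since $\log N$ is smooth and vanishes at $q=1$, the function $F$ extends smoothly to $q=1$, with $F(1,t)=D(B_t)$.

The next proof uses Gross' device of moving the exponent along with the time. At $q=1$ it reduces to bounding the variance of $\log p_t(B_t)$ by the Fisher information, which is the bound used by Salez \cite{S} in the study of cutoff.

\begin{proposition}
\label{p.mono}
For each $t>0$ the function $q\mapsto F(q,qt)$ is nonincreasing on $(0,\infty)$.
\end{proposition}
\begin{proof}
It suffices to show that $q\,\partial_qF+t\,\partial_tF\leq0$ at every point $(q,t)$ with $q\neq1$. Let
$$
J=\frac1N\int p_t^{q-2}|\nabla p_t|^2\,d\mu.
$$
The heat equation and integration by parts give $\partial_tN=-\frac12q(q-1)NJ$, so $\partial_tF=-qJ/2$.

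Now apply (\ref{eq.lsi}) to $g=p_t^{q-1}/N$. The left side is $(q-1)\partial_q\log N-\log N=(q-1)^2\partial_qF$. The right side is $(q-1)^2tJ/2$. Hence $\partial_qF\leq tJ/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mix}]
The first inequality is trivial. For the second, suppose $\|p_t-1\|_1\leq\varepsilon$. Then
$$
\int p_t^{1/4}\,d\mu\geq\int\min(p_t,1)\,d\mu\geq1-\varepsilon/2.
$$
By (\ref{eq.key}) and Proposition \ref{p.mono},
$$
\log p_{8\sqrt e\,t}(0)\leq F(1,4t)\leq F(1/4,t)\leq-\tfrac43\log(1-\varepsilon/2).
$$
The convex function $(1-\varepsilon/2)^{-4/3}$ is at most $1+\varepsilon$ at $\varepsilon=0$ and at $\varepsilon=1/2$, and hence between these points. So (\ref{eq.norms}) gives $\|p_{8\sqrt e\,t}-1\|_\infty\leq\varepsilon$.
\end{proof}

\subsection{Changing the width}
The following lemma turns a gap in $s$ into a gap in $\Theta$.

\begin{lemma}
\label{l.gap}
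Let $\varepsilon,\delta\in(0,1]$. If $\Theta((1+\delta)s)\geq1+\varepsilon$, then $\log\Theta(s)\geq\log(1+\varepsilon)+\varepsilon\delta/5$.
\end{lemma}
\begin{proof}
We claim that $\Theta(s)\geq1+\varepsilon+\varepsilon\delta/2$. This suffices, because the derivative of the logarithm is at least $2/5$ on $[1,5/2]$.

If some nonzero $w\in L^*$ has $s|w|\leq1/3$, then Poisson summation over the multiples of $w$ gives $\Theta(s)\geq1/(s|w|)\geq3$. Otherwise, replacing $(1+\delta)s$ by $s$ multiplies each term of $\Theta$ with $w\neq0$ by at least $e^{2\pi\delta/9}\geq1+\delta/2$. The claim holds in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
\label{sub.pm}
Let $\alpha=\varepsilon\delta/20$. By Theorem \ref{thm.comp},
$$
\log\Theta(e^{1/4})\leq K(1/\sqrt2)\leq\log\Theta(1).
$$
For a YES instance this gives $K(1/\sqrt2)\leq\log(1+\varepsilon)$. For a NO instance we have $\Theta((1+\delta)e^{1/4})>1+\varepsilon$, so Lemma \ref{l.gap} gives $K(1/\sqrt2)\geq\log(1+\varepsilon)+4\alpha$.

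Take $M$ and $C$ from Theorem \ref{thm.circ}, and let $h=n\log M-\log(1+\varepsilon)-2\alpha$. Then $H(C)\geq h+\alpha$ for a YES instance and $H(C)\leq h-\alpha$ for a NO instance.

Let $C'$ consist of $m=\lceil2/\alpha\rceil$ independent copies of $C$, so that $H(C')=mH(C)$. Compute an integer $k$ with $|k-mh/\log2|\leq1$. Since $m\alpha\geq2>2\log2$, the pair $(C',k)$ is an instance of Entropy Approximation with the same answer. The construction takes polynomial time, and Theorem \ref{thm.gsv} applies. \qed

\medskip
Smaller values of $\varepsilon$ are covered as follows.

\begin{corollary}
Let $0<\varepsilon(n)\leq1/n$ and $\gamma=1.3\sqrt{\log(1/\varepsilon)/\log n}$, where $n\geq2$. Then $\gamma$-$\SPP_\varepsilon$ belongs to $\NISZK$.
\end{corollary}
\begin{proof}
Let $r=\sqrt{\log(1/\varepsilon)/\log n}\geq1$. We have $\Theta(rs)-1\leq(\Theta(s)-1)^{r^2}$, and so $\eta_{1/n}\leq\eta_\varepsilon\leq r\eta_{1/n}$. Hence each instance is also an instance of $1.3$-$\SPP_{1/n}$, with the same answer. Now use Theorem \ref{thm.main} with $\delta=1/100$.
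\end{proof}

\section{Proof of the comparison theorem}
\label{sec.proof}

The upper bound in Theorem \ref{thm.comp} follows from Jensen's inequality and (\ref{eq.norms}):
$$
\int f_s\log f_s\,d\mu\leq\log\int f_s^2\,d\mu=\log\Theta(\sqrt2\,s).
$$
It remains to prove (\ref{eq.key}). We fix $\sigma>0$ and put
$$
T=\sqrt e\,\sigma,\qquad b=T-\sigma.
$$
We note that $0<b<\sigma$. Our goal is $\log p_{2T}(0)\leq D(B_\sigma)$.

Let $(\mathcal F_t)$ be the filtration of $B$ and let $P$ be the underlying probability measure. For $0\leq t\leq T$ let $\varphi(t,x)=\log p_{2T-t}(x)$. This function is smooth on $[0,T]\times\BT$, so all its derivatives are bounded. The heat equation gives
\begin{equation}
\label{eq.hj}
\partial_t\varphi+\tfrac12\Delta\varphi+\tfrac12|\nabla\varphi|^2=0.
\end{equation}
Let $X$ be the strong solution in $\BR^n$ of
$$
dX_t=u_t\,dt+dB_t,\qquad u_t=\nabla\varphi(t,X_t),\qquad X_0=0.
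$$
Modulo $L$, this is the first half of a Brownian loop of duration $2T$ on $\BT$. We let
$$
v(t)=\E\|\nabla^2\varphi(t,X_t)\|^2\geq0,
$$
where the norm is the Hilbert--Schmidt norm. We first compute $D(X_T)$ exactly, and then bound it from above.

\begin{proposition}
\label{p.exact}
We have $u_t=\int_0^t\nabla^2\varphi(r,X_r)\,dB_r$ and
$$
D(X_T)=\log p_{2T}(0)+\int_0^T(T-r)\,v(r)\,dr.
$$
\end{proposition}
\begin{proof}
By It\^o's formula, the drift of $u_t$ is the gradient of the left side of (\ref{eq.hj}), so it vanishes. Since $p_{2T}$ is even, $u_0=0$. This proves the first assertion, and shows that $\E|u_t|^2=\int_0^tv(r)\,dr$.

By (\ref{eq.hj}), the process $p_{2T-t}(B_t)/p_{2T}(0)$ is the stochastic exponential of $\int_0^t\langle\nabla\varphi(r,B_r),dB_r\rangle$. By Girsanov's theorem, the law of $X_T$ has density $p_T/p_{2T}(0)$ with respect to the law of $B_T$. Thus $X_T\bmod L$ has density $p_T^2/p_{2T}(0)$ with respect to $\mu$, and
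$$
D(X_T)=2\,\E\log p_T(X_T)-\log p_{2T}(0).
$$
It\^o's formula and (\ref{eq.hj}) also give $d\varphi(t,X_t)=\langle u_t,dB_t\rangle+\frac12|u_t|^2dt$. Hence
$$
\E\log p_T(X_T)=\log p_{2T}(0)+\frac12\int_0^T\E|u_t|^2dt
=\log p_{2T}(0)+\frac12\int_0^T(T-r)v(r)\,dr.
$$
The second assertion follows.
\end{proof}

For $0\leq a<b$ and $0\leq r\leq T$ we define
$$
k_a(r)=
\begin{cases}
0,&r<a,\\[2pt]
\max\Bigl(1,\dfrac{T-r}{b-a}\Bigr),&r\geq a.
\end{cases}
$$
The next proposition uses the Brownian increment in the window $[a,a+\sigma]$ as a copy of $B_\sigma$.

\begin{proposition}
\label{p.window}
For every $a\in[0,b)$,
$$
D(X_T)\leq D(B_\sigma)+\frac12\int_0^Tk_a(r)\,(T-r)\,v(r)\,dr.
$$
\end{proposition}
\begin{proof}
Let $c=a+\sigma$, so that $T-c=b-a>0$. We write $X_T=V+Y$, where
$$
V=X_a+(T-a)u_a+(B_c-B_a),\qquad Y=B_T-B_c+\int_a^T(u_t-u_a)\,dt.
$$

\medskip
{\bf Claim 1.} {\em $D(V)\leq D(B_\sigma)$.}

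The increment $B_c-B_a$ is independent of $\mathcal F_a$, and the rest of $V$ is $\mathcal F_a$-measurable. So the law of $V$ is a mixture of translates of the law of $B_\sigma$. The claim follows because $\mu$ is translation invariant and relative entropy is convex.

\medskip
Next we move all the drift of $Y$ to the time after the window. For $c\leq t\leq T$ let
$$
w_t=u_t-u_a+\frac1{T-c}\int_a^c(u_r-u_a)\,dr.
$$
This process is bounded and adapted, and $Y=B_T-B_c+\int_c^Tw_t\,dt$.

\medskip
{\bf Claim 2.} {\em $D(X_T)\leq D(V)+\frac12\int_c^T\E|w_t|^2\,dt$.}

Define a probability measure $Q$ by
$$
\frac{dQ}{dP}=\exp\Bigl(-\int_c^T\langle w_t,dB_t\rangle-\frac12\int_c^T|w_t|^2dt\Bigr).
$$
Then $\KL(P\|Q)=\frac12\int_c^T\E|w_t|^2dt$, and $Q$ agrees with $P$ on $\mathcal F_c$. By Girsanov's theorem, under $Q$ the vector $Y$ is independent of $\mathcal F_c$ and has the centred Gaussian law $\Gamma$ with covariance $(T-c)I$.

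Let $\nu$ be the law of $V\bmod L$ and let $\Pi$ be the law of $(V\bmod L,\,Y)$, both under $P$. As $V$ is $\mathcal F_c$-measurable, the same pair has law $\nu\otimes\Gamma$ under $Q$. Addition modulo $L$ maps $\Pi$ to the law of $X_T\bmod L$, and maps $\mu\otimes\Gamma$ to $\mu$. Relative entropy does not increase under measurable maps, so
$$
D(X_T)\leq\KL(\Pi\|\mu\otimes\Gamma)=D(V)+\KL(\Pi\|\nu\otimes\Gamma)\leq D(V)+\KL(P\|Q).
$$
This proves Claim 2.

\medskip
{\bf Claim 3.} {\em $\int_c^T\E|w_t|^2\,dt=\int_0^Tk_a(r)(T-r)v(r)\,dr$.}

Integration by parts gives $\int_a^c(u_r-u_a)\,dr=\int_a^c(c-r)\,du_r$. For $r\geq a$ we have
$$
k_a(r)=1+\frac{\max(c-r,0)}{T-c}.
$$
Hence $w_t=\int_a^tk_a(r)\,du_r$ for $t\geq c$. By Proposition \ref{p.exact} and the It\^o isometry,
$$
\int_c^T\E|w_t|^2\,dt=\int_a^Tk_a(r)^2\bigl(T-\max(r,c)\bigr)v(r)\,dr.
$$
Finally, $k_a(r)\bigl(T-\max(r,c)\bigr)=T-r$, both for $a\leq r\leq c$ and for $r\geq c$. This proves Claim 3, and the three claims give the proposition.
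\end{proof}

If we had $k_a\leq2$ everywhere, the two propositions would finish the proof. No single window has this property, since $k_a(a)\geq T/b>2$. However, the bound can be achieved on average.

\begin{lemma}[on random windows]
\label{l.window}
There is a probability measure $\lambda$ on $[0,b)$ such that
$$
\int k_a(r)\,d\lambda(a)\leq2\qquad\text{for all }r\in[0,T].
$$
\end{lemma}
\begin{proof}
Let $\lambda$ have an atom of mass $2b/T$ at $0$ and the density $2(b-a)/(T-a)^2$ on $(0,b)$. With $y=T-a$, its total mass is
$$
\frac{2b}T+2\int_\sigma^T\frac{y-\sigma}{y^2}\,dy=2\log\frac T\sigma=1.
$$
Let $r\leq b$. Then $T-r\geq\sigma>b$, so $k_a(r)=(T-r)/(b-a)$ whenever $a\leq r$. Therefore
$$
\int k_a(r)\,d\lambda(a)=(T-r)\Bigl(\frac2T+\int_0^r\frac{2\,da}{(T-a)^2}\Bigr)=2.
$$
For $r>b$ we have $k_a(r)\leq k_a(b)$ for every $a\in[0,b)$, so the integral is at most $2$.
\end{proof}

\begin{proof}[Proof of (\ref{eq.key})]
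We integrate the inequality of Proposition \ref{p.window} with respect to $\lambda$. Since $v\geq0$, Lemma \ref{l.window} gives
$$
D(X_T)\leq D(B_\sigma)+\int_0^T(T-r)v(r)\,dr.
$$
The same finite integral occurs in Proposition \ref{p.exact}. Cancelling it, we obtain $\log p_{2T}(0)\leq D(B_\sigma)$. This completes the proof of Theorem \ref{thm.comp}.
\end{proof}

\end{document}
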